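# Two-zone piecewise linear systems in ℝ³ have at most four isolated crossing invariant cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum number of isolated crossing invariant cones of a homogeneous piecewise linear system in $\mathbb R^3$ with two zones separated by a plane. It is four in general and two for continuous systems. No assumption is made on the spectra, and the bounds hold with multiplicity. We also show that a planar two-zone system with no focus or centre inside its own zone has at most two crossing limit cycles. This includes the saddle–saddle and node–saddle cases.

## 1. Introduction

Let $A_\pm$ be real $3\times3$ matrices, write $x=X_1$, and consider

$$\dot X=\begin{cases}A_+X,&x>0,\\ A_-X,&x<0,\end{cases}\qquad X\in\mathbb R^3. \tag{1}$$

Let $\Pi=\{x=0\}$, and let $\ell_\pm$ be the restriction to $\Pi$ of the linear form $X\mapsto (A_\pm X)_1$. Trajectories cross $\Pi$ at the *crossing points*, where $\ell_+\ell_->0$.

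System (1) maps rays to rays. A *crossing cone* is a closed orbit of the induced motion on the sphere of rays that meets $\Pi$, and meets it only at crossing points. Its *multiplicity* is that of the corresponding fixed point of the return map on rays. Cones with sliding segments are not considered here.

Invariant cones explain why the continuous matching of two stable linear systems can be unstable [7]. They also replace centre manifolds in nonsmooth mechanics [11].

### Previous results

For continuous systems, Carmona, Freire, Ponce and Torres [6] studied the existence and bifurcation of cones and conjectured that there are at most two isolated two-zonal cones. Carmona, Fernández-García and Freire [2] obtained a saddle-node bifurcation of cones by a perturbation method. For discontinuous systems, Huan [10] bounded the number of cones in special cases and gave a numerical example with four. These three accounts are from memory, and no proof below uses them. I know of no explicit upper bound for the general system (1).

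Planar piecewise affine systems with a straight switching line are a special case of (1). They arise when $A_\pm$ have a common invariant plane, and their limit cycles are the cones on one side of that plane. For them the following is known.

- Without sliding there is at most one limit cycle (Carmona, Fernández-Sánchez and Novaes [4]).
- Three crossing limit cycles can occur [12]. The upper bound eight of [5] was recently lowered to three by Xu and Yu [14].
- Without foci, two limit cycles can occur [13]. Chen and Liu [8] proved the upper bound two for two nodes. Arakaki and Panazzolo [1] proved that each limit cycle has multiplicity at most two when each piece is a saddle or a diagonalizable node. For the *number* of cycles in the saddle–saddle and node–saddle cases, the best general bound I know is the three of [14].

### New results

Let $\mathcal O_\pm$ be the determinant with rows $e_1^T,\ e_1^TA_\pm,\ e_1^TA_\pm^2$.

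**Theorem 1.** *Either the crossing cones of (1) form a single continuous family, in which none is isolated, or their number $N$, counted with multiplicity, is finite. In the second case:*

*(a) $N\le4$;*

*(b) $N\le3$ if $\mathcal O_+\mathcal O_-\le0$;*

*(c) $N\le2$ if $\ell_+$ and $\ell_-$ are linearly dependent.*

*Each bound is attained with simple cones, and the bound in (c) is attained by a continuous system.*

**Corollary 2.** *A continuous system (1) has at most two isolated two-zonal invariant cones, that is, isolated closed orbits on the sphere of rays that meet both open half-spaces.*

A planar two-zone system with a crossing periodic orbit can be put in the form [9]

$$\begin{cases}\dot x=T_Lx-y\\ \dot y=D_Lx-a_L\end{cases}(x<0),\qquad \begin{cases}\dot x=T_Rx-y+\delta\\ \dot y=D_Rx-a_R\end{cases}(x>0). \tag{2}$$

**Theorem 3.** *If $a_La_R\le0$, system (2) has at most two crossing limit cycles, counted with multiplicity. The same bound holds whenever neither linear piece has a focus or centre in its own open half-plane.*

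The examples in [13] show that the bound two is sharp.

### Method

We carry the key idea of [4], which rests on [3], over to dimension three. A half-map is treated as an orbit of a differential equation that is valid for all spectra. Intersections of half-maps are then controlled by the sign of a derivative at contact points.

Here the equation is a system of Toda type, (6) below. Its relevant solutions turn out to be totally ordered (Lemma 5). The half-difference and midpoint coordinates used below also appear in [14].

We often use the following *barrier principle*, a variant of [4, Lemma 1]. A differentiable function that is initially positive, and would have positive derivative at a first zero, stays positive.

## 2. Decreasing curves

A *curve* is the graph of an analytic function $s_1=P(s_0)$ with negative derivative on an open interval. Write this derivative as $-e^{-2\theta}$ and put

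$$h=\frac{s_0-s_1}2,\qquad m=\frac{s_0+s_1}2,\qquad c=\cosh\theta,\qquad w=\sinh\theta .$$

A prime denotes differentiation along the curve, parametrized so that

$$s_0'=e^{\theta},\qquad s_1'=-e^{-\theta}.$$

Thus $h'=c$ and $m'=w$. Define

$$k=\theta',\qquad S=k',\qquad \kappa=w-hk .$$

(The Schwarzian derivative of $P$ is $-2e^{-2\theta}S$.) The curve is also a graph $m=M(h)$, and

$$M_h=\tanh\theta,\qquad w_h=k,\qquad w_{hh}=S/c . \tag{3}$$

Let $Z(f)$ denote the number of zeros of $f$, counted with multiplicity. For two curves, regard $w_1-w_2$ as a function on their common $h$-interval. By Rolle's theorem, the number of intersections, counted with multiplicity, satisfies

$$\#(\Gamma_1\cap\Gamma_2)\le 1+Z(w_1-w_2). \tag{4}$$

If $w_1\equiv w_2$, the curves are either disjoint or coincide over that interval.

## 3. The half-map of a linear system

Fix one matrix $A$, with its form $\ell\neq0$ and determinant $\mathcal O$. A *slope coordinate* for $A$ is a function $s=\ell^*/\ell$, where $\ell^*$ is a linear form on $\Pi$ independent of $\ell$. Any two slope coordinates for $A$ differ by an affine map.

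The *half-map* sends $s_0$ to $s_1$ if a solution of $\dot X=AX$ leaves $\Pi$ transversally with slope $s_0$ and next meets $\Pi$, transversally, with slope $s_1$. By the symmetry $X\mapsto-X$, it does not matter which half-space the solution visits.

Adding a multiple of the identity to $A$ does not change $\ell$, $\mathcal O$ or the half-map. So we assume $\operatorname{tr}A=0$.

**The case $\mathcal O=0$.** Here $x(t)$ satisfies a second-order linear equation, so either there is no return or the return time is constant. In the latter case the return map on $\Pi$ is linear. It multiplies $\ell$ by a negative number and acts on the eigenline $\ker\ell$ by a positive number. Hence the half-map is affine and decreasing.

**The case $\mathcal O\ne0$.** Now $(x,\dot x,\ddot x)$ are linear coordinates on $\mathbb R^3$, and

$$\dddot x+a\dot x+bx=0,$$

where $p(s)=s^3+as+b$ is the characteristic polynomial. We use the *natural slope* $s=-\ddot x/\dot x$.

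Let $u$ be the solution with $u(0)=\dot u(0)=0$ and $\ddot u(0)=1$. Then

$$\dot u(t)^2-u(t)\ddot u(t)=u(-t). \tag{5}$$

Indeed, both sides solve $\dddot y+a\dot y-by=0$ with initial data $(0,0,1)$.

Put $\sigma=\dot u/u$. Let $\tau_*\in(0,\infty]$ be the least absolute value of a nonzero real zero of $u$.

**Lemma 4.** *The graph of the half-map is the curve*

$$(s_0,s_1)=(\sigma(\tau),\sigma(-\tau)),\qquad 0<\tau<\tau_* .$$

*Put $r=(u(\tau)u(-\tau))^{-1/2}$ and $\omega=-3m$. With dots denoting $d/d\tau$,*

$$\dot h=-rc,\qquad \dot r=-hr,\qquad \dot\theta=\omega,\qquad \dot\omega=3rw. \tag{6}$$

*Moreover $\theta=\frac32\log\frac{u(-\tau)}{u(\tau)}$, and the prime of Section 2 is $-r^{-1}\,d/d\tau$.*

*Proof.* Up to a factor, the solution leaving $\Pi$ with slope $s_0$ is $x=\dot u-s_0u$. Suppose it first returns at time $\tau$, transversally and with slope $s_1$. Then

$$x(t)=\dot x(\tau)\,(\dot u-s_1u)(t-\tau),\qquad \dot x(\tau)<0 .$$

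Since $x>0$ on $(0,\tau)$, the function $e^{-s_0t}u$ increases on $[0,\tau]$, and $e^{-s_1t}u$ decreases on $[-\tau,0]$. Hence $\tau<\tau_*$. The equations $x(\tau)=x(0)=0$ give $s_0=\sigma(\tau)$ and $s_1=\sigma(-\tau)$.

Conversely, (5) gives $\dot\sigma(t)=-u(-t)/u(t)^2<0$ for $0<|t|<\tau_*$. So for $\tau<\tau_*$ the solution $u(t)(\sigma(t)-\sigma(\tau))$ is positive on $(0,\tau)$ and has a simple zero at $\tau$.

The formula for $\dot\sigma$ gives $\dot s_0=-re^\theta$ and $\dot s_1=re^{-\theta}$, with $\theta$ as stated. This yields the equations for $h$ and $\omega$. The other two follow by differentiating the formulas for $\log r$ and $\theta$. ∎

*Remark.* From $\ddot\sigma+3\sigma\dot\sigma+p(\sigma)=0$ one gets $p(s_0)=2hre^\theta$ and $p(s_1)=-2hre^{-\theta}$. Hence $p(s_0)\,ds_1=p(s_1)\,ds_0$. This is the projective form of the half-map equation of [4].

### Standard curves

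If $b=0$, then $u$ is even and the curve is straight. Replacing $b$ by $-b$ replaces $u(t)$ by $u(-t)$, and so reflects the curve by $m\mapsto-m$. Replacing $(a,b)$ by $(\lambda^2a,\lambda^3b)$, with $\lambda>0$, dilates it by $\lambda$.

A *model curve* is a curve of Lemma 4 with $b>0$, translated arbitrarily in $m$. Its *modulus* is $\nu=-a/b^{2/3}$. Model curves of equal modulus differ by a dilation and a translation in $m$.

A *standard curve* is a straight curve or one of the four images of a model curve listed below. The signs follow from Lemma 5(i).

| image of $(h,m)$ | signs of $(\theta,k,S)$ | type |
|---|---|---|
| $(h,m)$ | $(+,-,+)$ | forward |
| $(h,-m)$ | $(-,+,-)$ | forward |
| $(-h,m)$ | $(-,-,-)$ | backward |
| $(-h,-m)$ | $(+,+,+)$ | backward |

In any slope coordinate, the graphs of a nonempty half-map and of its inverse are standard. A non-straight half-map is forward in its natural slope. Inverting the map changes the type, and so does reversing the orientation of the slope coordinate.

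## 4. Properties of model curves

Put $U=-hk=\kappa-w$ and $V=S/k^2$.

**Lemma 5.** *On a model curve the following hold.*

*(i) $\theta>0$, $k<0$ and $S>0$. The function $\theta$ is a coordinate on the curve, with range $(0,\infty)$.*

*(ii) $3w+U>0$ and $c+UV>0$. As functions of $\theta$,*

$$(\log|k|)_\theta=V,\qquad \kappa_\theta=(\kappa-w)V,\qquad (\log S)_\theta=\frac{2(c+UV)}{3w+U}.$$

*(iii) $V>c/(3w)$ and $V_\theta<0$.*

*(iv) $2(c+UV)>U$.*

*(v) For two model curves and every $\theta>0$, both $V_2(\theta)-V_1(\theta)$ and $\kappa_2(\theta)-\kappa_1(\theta)$ have the sign of $\nu_2-\nu_1$.*

*Proof.* Set

$$E=3w+U,\qquad C=\omega^2/r,\qquad G=c\omega+hE .$$

From (6) we obtain

$$k=-\omega/r,\qquad U=h\omega/r,\qquad S=E/r,\qquad E=VC,\qquad G=\omega(c+UV),$$

and

$$\dot E=2c\omega+hE,\qquad \dot G=w\omega^2+hG,\qquad \dot S=2G/r. \tag{7}$$

In particular $E_\theta=2c+UV$ and $C_\theta=6w+U$. Therefore

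$$V_\theta=\frac{2c-6wV}{C},\qquad C_\theta=VC+3w. \tag{8}$$

The Taylor series of $u$ gives

$$\log\frac{2u(t)}{t^2}=-\frac{at^2}{12}-\frac{bt^3}{60}-\frac{a^2t^4}{1440}-\frac{abt^5}{1680}+O(t^6).$$

As $\tau\to0$ we thus have $h\sim2/\tau$ and

$$\theta=\frac{b\tau^3}{20}\Big(1+\frac{a\tau^2}{28}+O(\tau^4)\Big),\qquad r=\frac2{\tau^2}\Big(1+\frac{a\tau^2}{12}+O(\tau^4)\Big).$$

Using $C=\dot\theta^2/r$ and $V=\dot\theta^{-1}\frac{d}{d\tau}\log(\dot\theta/r)$, we get

$$C=\frac{9\theta^2}2\Big(1-\frac{a\tau^2}{28}+O(\tau^4)\Big),\qquad V=\frac4{3\theta}\Big(1-\frac{a\tau^2}{28}+O(\tau^4)\Big). \tag{9}$$

Here $-a\tau^2=\nu(20\theta)^{2/3}+O(\theta^{4/3})$.

*(i) and (ii).* For small $\tau$, the quantities $\theta,\omega,E,G$ are positive. They stay positive by (6) and (7). This gives all the signs, and the formulas in (ii) follow from the identities above.

It remains to show that $\theta\to\infty$ as $\tau\to\tau_*$. This is clear if $\tau_*=\infty$, since $\omega$ increases. Suppose that $\tau_*<\infty$ and $\theta$ is bounded. Then $u$ vanishes at both $\pm\tau_*$, and by (5) so does $\dot u$. Hence $r\ge\varepsilon(\tau_*-\tau)^{-2}$ near $\tau_*$, for some $\varepsilon>0$. Now $\ddot\theta=3rw$ forces $\theta\to\infty$, a contradiction.

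*(iii).* By (9), $V-c/(3w)$ is initially positive. At a zero, $V_\theta=0$ by (8), while $c/(3w)$ has negative derivative. The barrier principle gives $V>c/(3w)$, and then (8) gives $V_\theta<0$.

*(iv).* Let

$$F=2rG-h\omega^2=r\omega\,\big(2(c+UV)-U\big).$$

This is initially positive, because $U>0$ for small $\tau$ and $V\to\infty$ as $\tau\to0$. By (6) and (7),

$$\dot F=r\omega\big(\omega(2w+c)-6hw\big)>3r\omega w\,(\omega-2h).$$

At a zero of $F$ we have $U=2(c+UV)>0$, so $V<1/2$. Also $V>U/C=h/\omega$. Thus $\omega>2h$ and $\dot F>0$ there, and the barrier principle applies.

*(v).* The functions $V(\theta)$ and $\kappa(\theta)$ are unchanged by dilations and by translations in $m$. This settles the case $\nu_1=\nu_2$.

Let $\nu_2>\nu_1$. By (9), $V_2-V_1$ and $C_2-C_1$ are positive for small $\theta$. They cannot vanish simultaneously, by uniqueness for (8). If one vanishes while the other is positive, its derivative is positive, by (8) and (iii). So both stay positive. Finally, $\kappa=VC-2w$. ∎

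## 5. Reduction to curves, and the bound two

We may assume that crossing points exist and that the half-maps $P_\pm$ of $A_\pm$ are nonempty. The lines through the origin of $\Pi$ on which $\ell_+\ell_->0$ form an open interval $J$ of the projective line. It parametrizes the rays that cross into $x>0$, and also those that cross into $x<0$.

The return map $P_-\circ P_+$ is increasing, so its periodic points are fixed points. Hence crossing cones correspond, with multiplicities, to the intersections in $J\times J$ of

$$\Gamma_1=\operatorname{graph}P_+\qquad\text{and}\qquad\Gamma_2=\operatorname{graph}P_-^{-1}.$$

If $w_1\equiv w_2$, there is either no cone or a single continuous family. We exclude this case from now on.

### Proof of the bound in Theorem 1(c)

If $\ell_\pm$ are proportional, then $A_\pm$ have a common slope coordinate, $J=\mathbb R$, and both curves are standard. By (4) it suffices to show $Z(w_1-w_2)\le1$.

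If $k_1$ and $k_2$ do not have the same strict sign, this follows from $w_h=k$. If $\theta_1$ and $\theta_2$ have opposite signs, there is no zero. Otherwise the curves belong to the same row of the table, and after a reflection both are model curves.

If $\nu_1=\nu_2$, then $w_2(h)=w_1(\lambda h)$ with $0<\lambda\ne1$. The only possible zero is $h=0$, and it is simple.

Now let $\nu_2>\nu_1$, relabelling if necessary. At a zero of $w_1-w_2$, Lemma 5(v) gives

$$h\,(|k_2|-|k_1|)=\kappa_2-\kappa_1>0 .$$

So all zeros are simple. At consecutive zeros $h_a<h_b$ the signs of $k_2-k_1$ are opposite. Hence $h_a<0<h_b$, with $k_2/k_1<1$ at $h_a$ and $k_2/k_1>1$ at $h_b$.

But $\theta(h_a)>\theta(h_b)$, and $k_2(\theta)/k_1(\theta)$ is increasing, since its logarithmic derivative is $V_2-V_1>0$. This is a contradiction. ∎

### Proof of Corollary 2

For a continuous system, $A_+=A_-$ on $\Pi$, so $\ell_+=\ell_-=\ell$. We show that every two-zonal cone is a crossing cone. If $\ell=0$, then $\Pi$ is invariant and there is no such cone.

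Otherwise, suppose that a closed orbit contains a ray of $\ker\ell$. On this ray $\ddot x$ has the same value for both matrices. That value is nonzero, since otherwise the ray would be an eigenray. For the linear system on the side indicated by the sign of $\ddot x$, the function $x(t)$ is a multiple of $e^{\lambda t}u(t)$ for some real $\lambda$.

If $b\le0$, variation of constants gives

$$u(t)=u_0(t)+|b|\int_0^tu_0(t-\xi)\,u(\xi)\,d\xi ,$$

where $u_0=(1-\cos\sqrt a\,t)/a\ge0$ is the function $u$ for $b=0$ (equal to $t^2/2$ if $a=0$). Iteration shows that $u\ge0$ for $t\ge0$. If $b\ge0$, then likewise $u\ge0$ for $t\le0$.

So a half-orbit, and hence the whole closed orbit, lies in one closed half-space. The cone is not two-zonal. Theorem 1(c) now gives the corollary. ∎

## 6. The bounds three and four

Let $\ell_\pm$ be independent. Then $s=\ell_-/\ell_+$ is a slope coordinate for $A_+$, and $J=(0,\infty)$. The function $\tilde s=-1/s$ is an equally oriented slope coordinate for $A_-$.

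For a curve $\Gamma$ in the quadrant $(0,\infty)^2$, let $\tilde\Gamma$ be its image under $s\mapsto-1/s$ in both coordinates. Quantities belonging to $\tilde\Gamma$ carry tildes. We restrict $\Gamma_1$ and $\Gamma_2$ to the quadrant. Thus **$\Gamma_1$ and $\tilde\Gamma_2$ are arcs of standard curves.**

In the quadrant $|h|<m$. Put

$$q=s_0s_1=m^2-h^2,\qquad H=\tfrac12\log\frac{s_0}{s_1},\qquad L=mc-hw,\qquad K=mw-hc .$$

Then $|K|<L$, and

$$H'=L/q,\qquad q'=2K,\qquad L'=kK .$$

The prime on $\tilde\Gamma$ is $q$ times the prime on $\Gamma$. Direct computation gives

$$\tilde h=\frac hq,\qquad \tilde\theta=\theta-2H,\qquad \tilde k=qk-2L,\qquad \tilde S=q^2S,\qquad \tilde\kappa=\kappa. \tag{10}$$

In particular, each of $S_1,S_2$ has a constant strict sign or vanishes identically.

Suppose first that $S_1$ and $S_2$ do not have the same strict sign. By (3), $w_1-w_2$ is affine or has nonvanishing second derivative. So $N\le3$ by (4). This covers the case $\mathcal O_+\mathcal O_-=0$.

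Otherwise, exchanging $s_0$ and $s_1$ if necessary, we may assume $S_1,S_2>0$. Then $\theta_1>0$ and $\tilde\theta_2>0$, and four cases remain.

| case | types of $\Gamma_1,\tilde\Gamma_2$ | bound to be proved |
|---|---|---|
| $k_1<0<\tilde k_2$ | forward, backward | 2 |
| $k_1,\tilde k_2<0$ | both forward | 3 |
| $k_1,\tilde k_2>0$ | both backward | 3 |
| $\tilde k_2<0<k_1$ | backward, forward | 4 |

The sign of $\mathcal O_\pm$ determines the orientation that the natural slope of $A_\pm$ gives to the projective line. Since $\Gamma_2$ is the graph of an inverse half-map, the two types agree exactly when $\mathcal O_+\mathcal O_-<0$. So the four bounds in the table imply Theorem 1(a) and (b).

In the first case, (10) gives $k_2>0>k_1$. Hence $N\le2$ by (3) and (4).

Let $j$ denote the map $s\mapsto1/s$ in both coordinates. Then

$$(\theta,k,S,\tilde k)\text{ on }j\Gamma\quad\text{equals}\quad(\tilde\theta,-\tilde k,\tilde S,-k)\text{ on }\Gamma. \tag{11}$$

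Replacing $(\Gamma_1,\Gamma_2)$ by $(j\Gamma_2,j\Gamma_1)$ reduces the third case to the second. It remains to treat the second and fourth cases.

### 6.1. Both curves forward

Now $\Gamma_1$ and $\tilde\Gamma_2$ are arcs of model curves. Write $\nu_i$, $V_i(\cdot)$ and $\kappa_i(\cdot)$ for the moduli and the functions of Lemma 5 of these two models. We extend $\Gamma_1$ to its whole model curve, which can only add intersections.

**Lemma 6.** *Suppose that a point of $\Gamma_1$ and a point of $\Gamma_2$ have the same $\theta$ and the same $k$, and that $h_2\ge h_1$. Then $S_2>S_1$ at these points.*

*Proof.* We have $\theta>0$ and $k<0$. Let $\kappa,\tilde\theta,\tilde k,q$ refer to the point of $\Gamma_2$, and put $\rho=\tilde k/(qk)$. By (10), $\rho>1$ and

$$\kappa_2(\tilde\theta)=\kappa\ge\kappa_1(\theta),\qquad \sinh\tilde\theta-\kappa=\rho\,(\sinh\theta-\kappa),\qquad S_2=k^2\rho^2V_2(\tilde\theta).$$

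We must show that $\rho^2V_2(\tilde\theta)>V_1(\theta)$.

*Case $h_2\ge0$.* Here $\tilde\theta\le\theta$ and $\kappa\ge\sinh\theta$. For $t\in[\tilde\theta,\theta]$, Lemma 5(ii) gives

$$\frac{d}{dt}(\kappa_2(t)-\kappa)\ge V_2(t)\,(\kappa_2(t)-\kappa).$$

Hence $\kappa_2(\theta)\ge\kappa\ge\kappa_1(\theta)$, and so $\nu_2\ge\nu_1$ by (v). By (iii) and (v),

$$\rho^2V_2(\tilde\theta)>V_2(\theta)\ge V_1(\theta).$$

*Case $h_2<0$.* Here $\tilde\theta>\theta$ and $\kappa<\sinh\theta$. For $t\in[\theta,\tilde\theta]$,

$$\frac{d}{dt}(\kappa_1(t)-\kappa)\le V_1(t)\,(\kappa_1(t)-\kappa),$$

so $\kappa_1(t)\le\kappa$ on this interval. Taking $t=\tilde\theta$ again gives $\nu_2\ge\nu_1$.

The inequality $c+UV>0$ of (ii) gives

$$\cosh t>(\sinh t-\kappa_1(t))V_1(t)\ge(\sinh t-\kappa)V_1(t).$$

Dividing by $\sinh t-\kappa>0$ and integrating, we obtain

$$\log\rho>\int_\theta^{\tilde\theta}V_1(t)\,dt .$$

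On a model curve, $(\log V)_\theta+2V=(\log S)_\theta>0$. Therefore

$$\log\frac{V_1(\tilde\theta)}{V_1(\theta)}>-2\int_\theta^{\tilde\theta}V_1(t)\,dt>-2\log\rho .$$

Thus $\rho^2V_2(\tilde\theta)\ge\rho^2V_1(\tilde\theta)>V_1(\theta)$. ∎

We now show that $f=w_2-w_1$ satisfies $Z(f)\le2$.

Let $h_*$ be a zero with $f_h(h_*)\le0$. Then $w_2(h_*)>0$ and $k_2(h_*)<0$. Since $w_2$ is convex, $w_2>0$ and $k_2<0$ on the whole part of $\Gamma_2$ where $h\le h_*$.

On this part, and near $h_*$, define

$$g(h)=h-w_1^{-1}(w_2(h)).$$

This makes sense by Lemma 5(i). The function $g$ has the same zeros and multiplicities as $f$, and the same sign wherever both are defined. Moreover $g_h=1-k_2/k_1$, where $k_1$ is evaluated at the point of $\Gamma_1$ with the same $\theta$. By Lemma 6,

$$g\ge0\ \text{ and }\ g_h=0\quad\Longrightarrow\quad g_{hh}=\frac{S_2-S_1}{c\,|k|}>0 .$$

Thus $g$ is positive just to the left of $h_*$ and has no positive local maximum. Consequently $f$ has no zero to the left of $h_*$. Also, if $h_*$ is a multiple zero, it is a double zero and a strict local minimum.

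It follows that $f_h>0$ at every zero that has another zero to its left. Two consecutive zeros cannot both have $f_h>0$, so there are at most two distinct zeros. If there are two, then $f<0$ between them, so both are simple. Hence $Z(f)\le2$, and $N\le3$ by (4).

### 6.2. The case $\tilde k_2<0<k_1$

Here we use logarithmic coordinates. A curve in the quadrant is a graph $Y=Y(H)$, where $Y=\frac12\log q$. With $\psi=\theta-H$,

$$Y_H=\frac KL=\tanh\psi,\qquad \psi_H=\frac{qk}L-1=\frac{\tilde k}L+1. \tag{12}$$

Put

$$z=\tanh H=\frac hm,\qquad W=\frac{\sinh\psi}{\cosh H}=\frac Km .$$

From $z'=L/m^2$ and $K'=kL-1$ we get

$$W_z=mk-c,\qquad W_{zz}=\frac{m^3S}{L}. \tag{13}$$

Let $f=W_1-W_2$ on the common $z$-interval $I$. It is a positive analytic multiple of $(Y_1-Y_2)_H$. By Rolle's theorem, $N\le1+Z(f)$.

**Lemma 7.** *On $\Gamma_1$ we have $W_{zzz}>0$ wherever $\tilde k_1<0$. On $\Gamma_2$ we have $W_{zzz}<0$ wherever $k_2>0$.*

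*Proof.* The map $j$ preserves $W$ and changes the sign of $z$. By (11), it suffices to prove the first assertion.

The curve $\Gamma_1$ is the image of a model arc under $(h,m)\mapsto(-h,-m)$. This preserves $\theta,S,U,V$, so Lemma 5(ii)–(iv) apply. Now $k>0$ and $W_{zz}>0$, and (13) gives

$$\frac{(\log W_{zz})'}k=\frac{3w}{mk}+\frac{2(c+UV)}{3w+U}-\frac KL. \tag{14}$$

The first two terms are positive, and $K/L<1$. The hypothesis $\tilde k_1<0$ means $qk<2L$. We show that (14) is positive.

If $h\ge0$, then $K\le(m-h)w$. Hence

$$\frac KL<\frac{2(m-h)w}{qk}=\frac{2w}{(m+h)k}<\frac{3w}{mk}.$$

If $h<0$, then $U=|h|k>0$ and $L<(m+|h|)c$. The hypothesis gives $(m-|h|)k<2c$, that is, $mk<2c+U$. There are two possibilities.

- If $2c\ge3w$, Lemma 5(iii) shows that the second term of (14) exceeds $2c/(3w)\ge1$.
- If $2c<3w$, the first term exceeds $3w/(3w+U)$. By Lemma 5(iv), the second exceeds $U/(3w+U)$. Their sum exceeds $1$.

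So (14) is positive in every case. ∎

Both $\tilde k_1$ and $k_2$ increase with $z$, because $\tilde S_1,S_2>0$. Hence

$$I_0=\{z\in I:\ \tilde k_1<0<k_2\}$$

is an open interval, possibly empty. By Lemma 7, $f_{zzz}>0$ on $I_0$. So the number $n$ of zeros of $f$ in $I_0$, counted with multiplicity, is at most $3$.

At a zero of $f$ with $f_z\le0$, formula (12) and $\tilde k_2<0<k_1$ give

$$-1<(\psi_1)_H\le(\psi_2)_H<1 .$$

By (12) again, such a zero lies in $I_0$. So every zero outside $I_0$ has $f_z>0$, and each component of $I\setminus I_0$ contains at most one zero. If $I_0$ is empty, then $Z(f)\le1$.

Otherwise, a zero to the left of $I_0$ forces $f>0$ just inside the left end of $I_0$. A zero to the right forces $f<0$ just inside the right end.

- If $n\le1$, then $Z(f)\le3$.
- If $n=2$, then $f$ has the same sign near both ends of $I_0$. So there is at most one zero outside $I_0$.
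- If $n=3$, then $f_{zzz}>0$ makes $f$ negative near the left end and positive near the right end. So there is no zero outside $I_0$.

Hence $Z(f)\le3$ and $N\le4$. This completes the proof of the upper bounds in Theorem 1. ∎

## 7. Sharpness

Take $a=0$ and $b=1$. The solution $e^{t/2}\sin(\sqrt3\,t/2)$ has natural slope $-1$ at all its zeros. So the curve of Lemma 4 passes through $(-1,-1)$.

Translate this point to the origin, and call the resulting model curve $\Gamma$, with equation $m=M(h)$. At the origin write $c=c_0$ and $k=-k_0$, where $k_0>0$. The notation $\beta+\alpha\Gamma$ means the image of $\Gamma$ under $s\mapsto\beta+\alpha s$ in both coordinates.

**Two cones in a continuous system.** Let

$$A_\pm=\begin{pmatrix}3\lambda_\pm&-1&0\\ 3\lambda_\pm^2&0&-1\\ \lambda_\pm^3\mp1&0&0\end{pmatrix}.$$

The characteristic polynomials are $(s-\lambda_\pm)^3\pm1$, and the natural slopes are $X_3/X_2-\lambda_\pm$. The cones therefore correspond to the solutions of

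$$M(h)+M(-h)=2+\lambda_--\lambda_+ .$$

The left side has a nondegenerate maximum, equal to $0$, at $h=0$. So there are two simple cones when $\lambda_+-\lambda_-$ is slightly larger than $2$.

For the other examples, note that every non-straight standard curve is the half-map graph of a matrix with any prescribed $\ell\ne0$. Indeed, for any $\ell^*$ independent of $\ell$, extend both forms to $\mathbb R^3$ and take the companion matrix in the coordinates $(x,\dot x,\ddot x)=(x,\ell,-\ell^*)$. Its natural slope is $\ell^*/\ell$. So we may prescribe the standard curves $\Gamma_1$ and $\tilde\Gamma_2$ independently.

**Three cones with $\mathcal O_+\mathcal O_-<0$.** Take the forward curves $\Gamma_1=1+\Gamma$ and $\tilde\Gamma_2=-1+\beta\Gamma$, with $\beta>0$. Then $\Gamma_1$ and $\Gamma_2$ are tangent at $(1,1)$. At that point, by (10),

$$k_1=-k_0,\qquad k_2=2c_0-k_0/\beta,\qquad S_2=S_1/\beta^2 .$$

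For $\beta=k_0/(k_0+2c_0)$, the function $M_2-M_1$ has a zero of order exactly three. A small change of $\beta$ splits it into a double zero and a simple zero. A small translation of $\Gamma_1$ in $m$ then splits the double zero into two simple zeros.

**Four cones.** Take $\Gamma_1=1-\alpha\Gamma$ with $\alpha>0$, and $\Gamma_2=j\Gamma_1$. This is the case of Section 6.2. The function

$$\Delta(H)=Y_1(H)-Y_2(H)=Y_1(H)+Y_1(-H)$$

is even and vanishes at $0$. Its derivative is a positive multiple of $f(z)=W_1(z)-W_1(-z)$. By (13), $f_z(0)=2(k_0/\alpha-c_0)$.

For $\alpha=k_0/c_0$ we have $f_z(0)=0$, and $\tilde k_1=-c_0<0$ at $(1,1)$. Lemma 7 gives $f_{zzz}(0)>0$. So $\Delta=dH^4+O(H^6)$ with $d>0$.

Increase $\alpha$ slightly. Then $\Delta$ has a nondegenerate local maximum at $0$ and two simple zeros nearby. Now dilate $\Gamma_1$ alone by $e^\varepsilon$, which adds $\varepsilon$ to $\Delta$. For small $\varepsilon>0$ there are four simple zeros.

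Theorem 1 is proved. ∎

## 8. Proof of Theorem 3

We use the following facts from [4, Section 2], which are based on [3]. They concern the half-map $s_0\mapsto s_1$, with $s_0>0>s_1$, of the system $\dot x=Tx-y$, $\dot y=Dx-a$ through $x<0$. In this section $s_0,s_1$ are values of $y$, and $a$ is the parameter of this planar system.

- The half-map exists if and only if $a>0$, or $a\le0$ and $4D>T^2$. Its domain is an interval.
- It satisfies $\phi(s_0)\,ds_1=\phi(s_1)\,ds_0$, where $\phi(s)=Ds-aT+a^2/s$ and $\phi(s_0)>0>\phi(s_1)$.
- $\operatorname{sign}m=-\operatorname{sign}T$.
- If $a>0$, it extends analytically to $s_0=0$, with value $0$ and derivative $-1$.

Crossing periodic orbits of (2) correspond to intersections of two such curves. The first has parameters $(a_1,T_1,D_1)=(a_L,T_L,D_L)$. The second has parameters $(a_2,T_2,D_2)=(-a_R,-T_R,D_R)$ and is translated by $\delta$ in $m$. On each curve we measure $m$ before translation.

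We may assume that both curves exist. If $a_i<0$, the corresponding piece has a focus or centre in its own open half-plane. So either hypothesis of Theorem 3 gives $a_1a_2\ge0$. We may also assume $w_1\not\equiv w_2$, since otherwise no periodic orbit is isolated.

Write $\phi(s_0)=Re^\theta$ and $\phi(s_1)=-Re^{-\theta}$ with $R>0$, and let $q=s_0s_1$. Differentiation gives

$$R'+Rk=D-a^2/s_0^2,\qquad R'-Rk=D-a^2/s_1^2 .$$

Together with $Rc=h(D-a^2/q)$, these yield

$$k=\frac{2a^2mh}{q^2R},\qquad R'=\frac{Rc}h-\frac{2a^2h^2}{q^2}. \tag{15}$$

So $k$ has a constant strict sign or vanishes identically. If $k_1$ and $k_2$ do not have the same strict sign, (3) and (4) give the bound two. Otherwise $a_1a_2>0$. After the reflection $m\mapsto-m$, if necessary, we have $T_i<0$, $m>0$ and $k>0$.

**The case $a_1,a_2<0$.** Both pieces have non-real eigenvalues. Multiply the constant terms in (2) by a new variable $X_3$ with $\dot X_3=0$. This gives a system (1) with $\mathcal O_-=-a_L$ and $\mathcal O_+=-a_R$, so $\mathcal O_+\mathcal O_-<0$.

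Each limit cycle gives an isolated crossing cone of the same multiplicity. The plane $X_3=0$ is one more crossing cone. Theorem 1(b) gives the bound two.

**The case $a_1,a_2>0$.** Each graph $m=M(h)$ is strictly convex, with $M(0)=M_h(0)=0$. So $\theta$ increases from $0$. Put

$$\zeta=m/h\in(0,\tanh\theta),\qquad B=hk>0 .$$

By (15), $k'/k=(w+hk)/m-2q'/q$. Therefore

$$\zeta_\theta=\frac{w-\zeta c}B,\qquad B_\theta=c+\frac{w+B}\zeta-\frac{2e^\theta}{1+\zeta}-\frac{2e^{-\theta}}{1-\zeta}. \tag{16}$$

The first right-hand side is strictly decreasing in $B$. The second is strictly decreasing in $\zeta$, because its $\zeta$-derivative is less than

$$-\frac w{\zeta^2}+\frac{4w}{(1+\zeta)^2}<0 .$$

Xu and Yu [14] use this monotonicity, in other variables, to obtain the bound three. We gain one by showing, as in Lemma 5(v), that the solutions are ordered from the start.

Dilations do not change $\zeta(\theta)$ or $B(\theta)$. After a dilation, $s\phi(s)$ is proportional to $1+3s+\mu s^2$, where $\mu=9D/T^2$. With $Q=h^2-M^2$, the half-map equation becomes

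$$h(1+\mu Q)M_h=(3+\mu M)Q-M .$$

Hence $M=h^2+\gamma h^4+O(h^6)$, where $\gamma=-(\mu+3)/5$. In terms of $v=\tanh\theta$,

$$\zeta=\frac v2-\frac{\gamma v^3}8+O(v^5),\qquad B=c^3\big(v+\gamma v^3+O(v^5)\big).$$

If $\gamma_1=\gamma_2$, then $w_2(h)=w_1(\lambda h)$ with $0<\lambda\ne1$. So $w_1-w_2$ has no zero for $h>0$.

Otherwise we may assume $\gamma_1<\gamma_2$. Then $\zeta_1-\zeta_2$ and $B_2-B_1$ are positive for small $\theta$. They cannot vanish simultaneously, by uniqueness for (16). If one vanishes while the other is positive, its derivative is positive, by the monotonicity above. So both stay positive on the common $\theta$-interval, and

$$\frac d{d\theta}\log\frac{h_1(\theta)}{h_2(\theta)}=c\Big(\frac1{B_1}-\frac1{B_2}\Big)>0 .$$

The zeros of $w_1-w_2$ correspond, with multiplicities, to those of $\log(h_1/h_2)$. Thus $Z(w_1-w_2)\le1$, and (4) completes the proof. ∎
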